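# Short proofs for the reverse mathematics of poset dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcone and Volpi showed that the chain-removal bounds for order dimension are equivalent to weak König's lemma. They also showed that a strong form of the point-removal bound follows from weak König's lemma and from $\Sigma^0_2$ induction, but not from $\Sigma^0_2$ bounding. We give short, self-contained proofs of both theorems. One pigeonhole argument gives all the reversals for chains, and one interval trisection replaces their two constructions in nonstandard models. Our proof also shows that the ordinary point-removal bound is equivalent to its strong form, so it too is unprovable from $\Sigma^0_2$ bounding.

## 1. Introduction

### The principles

We work in $\mathsf{RCA}_0$. We write $\prec$ for the strict order of a poset and $x\parallel y$ for incomparability. Two chains are *incomparable* if each point of one is incomparable with each point of the other. Chains may be empty.

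For $d\ge1$, a *$d$-realizer* of a poset is a sequence of $d$ linear extensions such that, for every ordered pair $x\parallel y$, one of them puts $x$ before $y$. The following principles from [MV] are asserted for all posets $P$ and all $d\geq 1$.

- $\mathsf{DBc}_n$: if $C_0,\dots,C_{n-1}$ are chains and $P\setminus\bigcup_j C_j$ has a $d$-realizer, then $P$ has a $(d+2n)$-realizer.
- $\mathsf{DBi}_n$: if, in addition, the chains are pairwise incomparable, then $P$ has a $(d+\max\{2,n\})$-realizer.
- $\mathsf{DB_p}$: if $z\in P$ and $P\setminus\{z\}$ has a $d$-realizer, then $P$ has a $(d+1)$-realizer.
- $\mathsf{DB_p^+}$: moreover, the first $d-1$ orders of the new realizer can be chosen to extend the first $d-1$ orders of the given one, respectively.

A principle is *computably true* if every instance has a solution computable from that instance. The given realizer is part of the instance. This is a statement of second-order arithmetic, so programs may use number parameters.

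### Previous results

The inequalities $\mathsf{DB_p}$, $\mathsf{DBi}_1$ and $\mathsf{DBi}_2$ are due to Hiraguchi [H]. Marcone and Volpi [MV] proved the following two theorems, and theirs are the only proofs we know of.

**Theorem A.** $\mathsf{RCA}_0$ proves that, for every $n\ge1$, each of $\mathsf{DBi}_n$ and $\mathsf{DBc}_n$ is equivalent to weak König's lemma, $\mathsf{WKL}$. So are $\forall n\,\mathsf{DBi}_n$ and $\forall n\,\mathsf{DBc}_n$.

**Theorem B.** Over $\mathsf{RCA}_0$:

1. Each of $\mathsf{WKL}$ and $\mathsf I\Sigma^0_2$ implies $\mathsf{DB_p^+}$ and $\mathsf{DB_p}$. None of these implications reverses.
2. "$\mathsf{DB_p^+}$ is computably true" is equivalent to $\mathsf I\Sigma^0_2$.
3. $\mathsf B\Sigma^0_2$ does not imply $\mathsf{DB_p^+}$.

### What is new

We prove both theorems in full, using no lemma from [MV]. There are three simplifications.

- **The chain bounds.** In [MV] these come from an analysis of cycles in unions of relations, followed by an extension theorem from [CMS]. We sort finite posets by two explicit functions and apply compactness.
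- **The reversals for chains.** In [MV] there are four cases: $\mathsf{DBi}_1$ with $\mathsf{DBi}_2$, then $\mathsf{DBi}_3$, then $\mathsf{DBc}_n$, then the remaining $\mathsf{DBi}_n$. They use two families of posets and several hand-built realizers. We use one construction, with no cases. It rests on the fact that, given fewer linear orders than points, some point is never last.
- **The reversal to induction.** In [MV] there is one construction for models where $\mathsf B\Sigma^0_2$ fails. A second, with a definable cut and moving blocks of requirements, handles models where it holds. We derive bounded $\Sigma^0_2$ comprehension directly, with no case split, cut or injury.

Marcone and Volpi obtain no lower bound for $\mathsf{DB_p}$ itself. As they explain, the difficulty is that the new realizer need not be related to the old one. Our coding needs no such relation, so the same proof gives the following new result.

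**Theorem C.** Over $\mathsf{RCA}_0$, $\mathsf{DB_p}$ is equivalent to $\mathsf{DB_p^+}$. Parts 2 and 3 of Theorem B also hold for $\mathsf{DB_p}$.

### Background

We use only the following textbook facts.

**(F1)** $\mathsf{RCA}_0$ proves $\Sigma^0_1$ bounding. It also proves bounded $\Sigma^0_1$ and $\Pi^0_1$ comprehension: $\{j<k:\varphi(j)\}$ exists for $\varphi$ in either class. Over $\mathsf{RCA}_0$, $\mathsf I\Sigma^0_2$ is equivalent to bounded $\Sigma^0_2$ comprehension and implies $\mathsf B\Sigma^0_2$. See [S, §II.3] and [HP, §I.2].

**(F2)** Over $\mathsf{RCA}_0$, $\mathsf{WKL}$ is equivalent to König's lemma for trees bounded by a function, and to $\Sigma^0_1$ separation [S, Lemmas IV.1.4 and IV.4.4].

**(F3)** Over $\mathsf{RCA}_0$, neither of $\mathsf{WKL}$ and $\mathsf I\Sigma^0_2$ implies the other. There is a model of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$ in which every set is computable: take a first-order model of $\mathsf B\Sigma_2+\neg\mathsf I\Sigma_2$ with its $\Delta_1$-definable sets. See [S, §§VIII.2, IX.1, IX.2] and [HP, §IV.1].

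## 2. Removing chains: proof of Theorem A

### From $\mathsf{WKL}$ to the bounds

For incomparable chains $C,D$, put
$$R(C,D)=\{(x,y): x\parallel y,\text{ and } x\in C\text{ or }y\in D\}.$$

**Lemma 1** ($\mathsf{WKL}_0$). Let $(R_i)_{i<k}$ be relations on a poset $P$, each of which is either

(a) a strict linear extension of a subposet $Q$, or

(b) of the form $R(C,D)$.

Then there is a sequence of linear extensions of $P$ whose $i$th member contains $R_i$.

*Proof.* First let $P$ be finite, and consider one relation $R$. It suffices to find a weakly order-preserving $\rho:P\to\mathbb Z$ with $\rho(x)<\rho(y)$ for all $(x,y)\in R$. We then sort $P$ by $\rho$, breaking ties by any linear extension.

In case (a), number the points of $Q$ as $1,2,\dots$ along $R$. Let $\rho(x)$ be the largest number given to a point $q\preceq x$, or $0$ if there is none. This function is weakly order-preserving and agrees with the numbering on $Q$.

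In case (b), take the weakly order-preserving function
$$\rho(x)=|\{u\in D:u\preceq x\}|-|\{u\in C:x\preceq u\}|.$$
Suppose $x\parallel y$ and $x\in C$. The first count vanishes at $x$. Every point of $C$ above $y$ is strictly above $x$, so the second count is strictly larger at $x$ than at $y$. Hence $\rho(x)<\rho(y)$. The case $y\in D$ is dual.

Now let $P$ be arbitrary. Forms (a) and (b) are preserved by restriction to subposets. So for every $s$, the poset $P\cap[0,s)$ has a $k$-tuple of linear extensions as required. Under restriction, these tuples form an infinite tree whose levels are finite and computably bounded. A path, given by (F2), yields the required sequence. ∎

Assume $\mathsf{WKL}$, and take a $d$-realizer of $P\setminus\bigcup_{j<n}C_j$. Apply Lemma 1 to its $d$ orders together with the following relations, for $j<n$:

- for $\mathsf{DBc}_n$, the $2n$ relations $R(C_j,\emptyset)$ and $R(\emptyset,C_j)$;
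- for $\mathsf{DBi}_n$ with $n\ge2$, the $n$ relations $R(C_j,C_{(j+1)\bmod n})$.

An incomparable ordered pair that meets a chain lies in one of the added relations. Every other incomparable ordered pair lies in one of the original orders. So the resulting extensions realize $P$. Finally, $\mathsf{DBi}_1$ is $\mathsf{DBc}_1$, and the case $n=0$ is trivial.

### From the bounds to $\mathsf{WKL}$

A total function $h$ *avoids* a partial function $p$ if $h(m)\ne p(m)$ whenever $p(m)$ is defined. Let $\mathsf{Av}(k)$ say that every partial function from $\mathbb N$ to $k=\{0,\dots,k-1\}$ with $\Sigma^0_1$ graph is avoided by some $h:\mathbb N\to k$. Thus $\mathsf{Av}(2)$ is $\Sigma^0_1$ separation.

The next lemma is Friedberg's argument on diagonally noncomputable functions [J, Theorem 5]; see also [DHS].

**Lemma 2** ($\mathsf{RCA}_0$). $\mathsf{Av}(k^2)$ implies $\mathsf{Av}(k)$.

*Proof.* Given $p$, let $(h_0,h_1)$ avoid the partial function $(m,m')\mapsto(p(m),p(m'))$. If $h_1(m,\cdot)$ avoids $p$ for some $m$, we are done. Otherwise, given $m$, search for an $m'$ such that $p(m')$ is defined and equals $h_1(m,m')$, and output $h_0(m,m')$. This function is total and avoids $p$. ∎

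Fix $n\ge1$ and assume $\mathsf{DBi}_n$ or $\mathsf{DBc}_n$. By (F2) and two applications of Lemma 2, it suffices to prove $\mathsf{Av}(16)$. Let $p$ be an instance.

Put $A=\mathbb N\times16\times n$, and give $a=(m,i,j)$ the *level* $\ell(a)=m$. Whenever $p(m)=i$, add a new point $a^*$ for each $a=(m,i,j)$, and put it in a set $C_j$. We code $a^*$ by $a$ together with the least witness to $p(m)=i$, so these sets exist by $\Delta^0_1$ comprehension.

The strict relations of $P=A\cup\bigcup_{j<n}C_j$ are exactly the following, for $a,b\in A$:
$$
\begin{aligned}
a\prec b&\iff \ell(a)<\ell(b),\\
a\prec b^*&\iff \ell(a)\le\ell(b)\text{ and }a\ne b,\\
a^*\prec b^*&\iff \ell(a)<\ell(b)\text{ and }a^*,b^*\text{ lie in the same }C_j.
\end{aligned}
$$
This is transitive: two consecutive steps strictly raise the level, and no step leaves a set $C_j$.

Each $C_j$ has at most one point per level, so the $C_j$ are pairwise incomparable chains. The remainder $A$ has a $2$-realizer: list the levels in increasing order, each one forwards in the first extension and backwards in the second. Either hypothesis therefore gives a realizer of $P$ with at most $2n+2<16n$ orders.

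Level $m$ of $A$ has $16n$ points. Hence some point of it is the last point of that level in none of these orders. Let $a=(m,i,j)$ be the least such point by code, and set $h(m)=i$.

Suppose $p(m)=i$. Then $a^*$ exists, is incomparable with $a$, and lies above all the other points of level $m$ of $A$. Every order of the realizer puts one of those points after $a$, and so puts $a$ before $a^*$. This is impossible for a realizer. Thus $h$ avoids $p$, and Theorem A is proved. ∎

## 3. Removing a point: proof of Theorems B and C

Let $L$ be a linear order with subsets $I<F$, meaning that every point of $I$ strictly precedes every point of $F$. A *separator* for $(L,I,F)$ is an initial segment of $L$ that contains $I$ and is disjoint from $F$. As in [MV], $\mathsf{LS}^*$ says that every finite sequence of such triples has a sequence of separators.

We begin with Hiraguchi's classical construction, which is also used in [MV].

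**Lemma 3** ($\mathsf{RCA}_0$). Each of $\mathsf{WKL}$ and $\mathsf{LS}^*$ implies $\mathsf{DB_p^+}$. If $\mathsf{LS}^*$ is computably true, so is $\mathsf{DB_p^+}$.

*Proof.* Let $L_0,\dots,L_{d-1}$ realize $Q=P\setminus\{z\}$. Put $I=\{x:x\prec z\}$ and $F=\{x:z\prec x\}$. Replace $L_{d-1}$ by the two linear extensions
$$I,\ z,\ Q\setminus I\qquad\text{and}\qquad Q\setminus F,\ z,\ F,$$
where each part is ordered by $L_{d-1}$. These put $z$ on both sides of every point incomparable with it.

Suppose $x\parallel y$ and $L_{d-1}$ puts $x$ before $y$. The first extension can reverse this pair only if $y\in I$, and the second only if $x\in F$. These cannot both hold, since then $y\prec z\prec x$.

It remains to extend the orders $L_i$, for $i<d-1$, to linear extensions of $P$. Under $\mathsf{WKL}$, use Lemma 1. Under $\mathsf{LS}^*$, insert $z$ immediately after a separator for $(L_i,I,F)$. The latter construction is computable from the instance and the separators. ∎

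For the converse we use a variant of the standard example of Dushnik and Miller [DM]. Each of its distinguished incomparable pairs is replaced by the *split* of a linear order (see [T]).

**Lemma 4** ($\mathsf{RCA}_0$). $\mathsf{DB_p}$ implies $\mathsf{LS}^*$. If $\mathsf{DB_p}$ is computably true, so is $\mathsf{LS}^*$.

*Proof.* Take four copies of each given triple, on disjoint domains, and list all the copies as $(L_i,I_i,F_i)_{i<d}$. By adding points at the top, we may assume that every $L_i$ has at least two points.

Let $P$ consist of a point $z$ and two points $x^-,x^+$ for each $x\in\bigcup_iL_i$. Its strict relations are exactly these:

- $x^-\prec y^+$, unless $x,y$ lie in the same $L_i$ and $y<_i x$;
- $x^-\prec z$ for $x\in\bigcup_iI_i$;
- $z\prec y^+$ for $y\in\bigcup_iF_i$.

This is transitive because $I_i<F_i$ for every $i$.

The poset $P\setminus\{z\}$ has a $(d+2)$-realizer. Two extensions put all minus points before all plus points. One orders each half by increasing code, and the other by decreasing code. This leaves only the pairs $(y^+,x^-)$ with $y<_i x$. For each $i$, these are handled by one further extension, which lists:

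1. the minus points not coming from $L_i$, by code;
2. the points coming from $L_i$, in the order of $L_i$, with $x^-$ immediately before $x^+$;
3. the remaining plus points, by code.

By $\mathsf{DB_p}$, fix a $(d+3)$-realizer of $P$. Say that one of its members *serves* $i$ if it puts $y^+$ before $x^-$ for some $x,y\in L_i$. By bounded $\Sigma^0_1$ comprehension, this relation is a finite set.

Every $i$ is served, since $L_i$ has at least two points. No member serves two indices: witnesses $x,y\in L_i$ and $u,v\in L_{i'}$, with $i\ne i'$, would give the cycle
$$y^+<x^-<v^+<u^-<y^+.$$
Hence at most three indices have more than one server. Each original triple therefore has a copy $i$ with a unique server $K$.

If $y<_i x$, some member of the realizer puts $y^+$ before $x^-$, and that member must be $K$. So
$$y<_i x\ \Longrightarrow\ y^-<_Ky^+<_Kx^-.\tag{$*$}$$
Put
$$B=\{x\in L_i\setminus F_i:x^-<_Kz\}.$$
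This set contains $I_i$ and is disjoint from $F_i$. If $x\in B$ and $y<_i x$, then $(*)$ gives $y^-<_Ky^+<_Kz$. Hence $y\notin F_i$ and $y\in B$. So $B$ is a separator.

The poset and the $(d+2)$-realizer are computable from the given triples. The sequence of separators is computable from the triples and the $(d+3)$-realizer, with the finite relation "serves" as a number parameter. ∎

The last lemma identifies the induction required. The idea of measuring the strength of "computably true" is due to Simpson and Yokoyama [SY]. The statement below, and the idea of using each linear order to defeat boundedly many programs, come from [MV]. The new point is that the index of any computable solution bounds the witnesses of a $\Sigma^0_2$ formula.

**Lemma 5** ($\mathsf{RCA}_0$). $\mathsf{LS}^*$ is computably true if and only if $\mathsf I\Sigma^0_2$ holds.

*Proof.* Assume $\mathsf I\Sigma^0_2$, and let $(L_j,I_j,F_j)_{j<k}$ be given. By (F1), the set
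$$S=\{j<k:\exists c\in L_j\ (I_j<c<F_j)\}$$
exists. By $\mathsf B\Sigma^0_2$ and bounded $\Pi^0_1$ comprehension, there is a finite list of witnesses $(c_j)_{j\in S}$.

For $j\in S$, take the separator $\{x:x\le_jc_j\}$. For $j\notin S$, every $x\in L_j$ satisfies exactly one of
$$\exists u\in I_j\ (x\le_j u),\qquad \exists v\in F_j\ (v\le_j x).$$
A search decides which, and the points satisfying the first condition form a separator. One program, with the finite list as a parameter, computes all $k$ separators.

Conversely, assume that $\mathsf{LS}^*$ is computably true. Fix $k$ and a formula
$$\varphi(j)\equiv\exists x\,\forall y\,\theta(j,x,y),$$
where $\theta$ is bounded and $X$ is the join of its set parameters. By (F1), it suffices to show that $\{j<k:\varphi(j)\}$ exists.

Call $e$ *eligible for $j$ at stage $s$* if
$$\forall x\le e\ \exists y<s\ \neg\theta(j,x,y).$$
Once eligible, an index stays eligible. By $\Sigma^0_1$ bounding,
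$$e\text{ is never eligible for }j\iff\exists x\le e\ \forall y\ \theta(j,x,y).\tag{$**$}$$

For each $j<k$, define nested rational intervals $[l_s,r_s]$ by primitive recursion in $X$, starting with $[0,1]$. At stage $s$, let $q$ be the current midpoint. Look for the least $e<s$ that is eligible for $j$, has not yet been used for $j$, and for which $\Phi^X_e(j,(q,0))$ halts within $s$ steps.

- If there is no such $e$, keep the interval.
- Otherwise *use* $e$: pass to the left third if the output is $1$, and to the right third if it is not.

Let $L_j=\mathbb Q\times\mathbb N$, ordered lexicographically, and put
$$I_j=\{(l_s,s):s\in\mathbb N\},\qquad F_j=\{(r_s,s):s\in\mathbb N\}.$$
Since $l_s<r_t$ for all $s,t$, this is an $X$-computable instance of $\mathsf{LS}^*$. By hypothesis, there is a single index $e$ such that, for every $j<k$, $\Phi^X_e(j,\cdot)$ is the characteristic function of a separator for $(L_j,I_j,F_j)$.

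This $e$ is never used. Indeed, after a move to the left third, no separator contains $(q,0)$. After a move to the right third, every separator contains it. Either move would contradict the output that caused it.

Now suppose that $j<k$ and that $\varphi(j)$ holds, with witness $x$. Only indices below $x$ can be used for $j$, each at most once. By bounded $\Sigma^0_1$ comprehension and $\Sigma^0_1$ bounding, there is a stage after which no index is used for $j$. From then on the midpoint is a fixed rational $q$, and $\Phi^X_e(j,(q,0))$ halts. If the unused index $e$ ever became eligible for $j$, the search would succeed at a later stage. So $e$ is never eligible for $j$.

Together with $(**)$, this gives, for all $j<k$,
$$\varphi(j)\iff e\text{ is never eligible for }j.$$
The right side is $\Pi^0_1$, so $\{j<k:\varphi(j)\}$ exists by bounded $\Pi^0_1$ comprehension. ∎

*Proof of Theorems B and C.* Every solution for $\mathsf{DB_p^+}$ is a solution for $\mathsf{DB_p}$. So Lemmas 3 and 4 give
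$$\mathsf{LS}^*\Rightarrow\mathsf{DB_p^+}\Rightarrow\mathsf{DB_p}\Rightarrow\mathsf{LS}^*,$$
and the same cycle holds for the "computably true" versions. By Lemma 5, each of those versions is equivalent to $\mathsf I\Sigma^0_2$.

In particular, the three principles follow from $\mathsf I\Sigma^0_2$. They also follow from $\mathsf{WKL}$, by Lemma 3. Since neither of these two axioms implies the other, the principles imply neither.

Finally, consider the model in (F3), where every set is computable. If $\mathsf{DB_p}$ held there, it would be computably true, and so $\mathsf I\Sigma^0_2$ would hold. Hence $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$ proves neither $\mathsf{DB_p}$ nor $\mathsf{DB_p^+}$. ∎
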